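\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{More Is No Different: A Dimension-Free Classical Limit\\ for Anharmonic Influence Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Feynman--Vernon influence functional of a harmonic bath reduces, as $\hbar\to0$, to a classical influence functional. We prove a quantitative version of this statement for anharmonic environments with nonlinear couplings. The only quantitative assumption is a bound $\Omega^2$ on the Hessian of the potential. Locality, convexity, permutation symmetry and weak coupling are not required. For fixed system paths, the quantum functional differs by $O(\beta\hbar\Omega)$ from the classical functional of the \emph{centroid potential}, and by $O((\beta\hbar\Omega)^2)$ if the Hessian is also Lipschitz in Frobenius norm. The constants do not depend on the number $N$ of degrees of freedom. The quadratic rate cannot be improved by another choice of classical thermal environment. The centroid potential cannot be replaced by the bare one, which can give an error of order one when $N\sim(\beta\hbar\Omega)^{-4}$. As consequences we obtain size-independent error bounds for stochastic equations of motion, including the generalised Langevin equation, and for centroid molecular dynamics.
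\end{abstract}

\section{Introduction}

A heat bath is large by definition. By long habit it is also treated as classical whenever the thermal energy $1/\beta$ greatly exceeds the quantum $\hbar\Omega$ of its fastest vibration. These two commonplaces sit uneasily together. Each degree of freedom carries a small quantum correction, there are arbitrarily many of them, and a nonlinear bath is free to add them up. The warning that ``more is different'' \cite{Anderson} might well apply to the correspondence principle.

The natural place to settle this is the influence functional \cite{FV}, which records everything an environment does to a system. For harmonic baths it is Gaussian and leads to Langevin equations \cite{CL,Schmid}. McCaul and Bondar \cite{MB} used Koopman--von Neumann (KvN) mechanics \cite{Koopman} to construct a \emph{classical influence functional} (CIF) for a general Newtonian environment. For the harmonic case they showed, by a formal limit of the path integral, that the quantum theory goes over into the CIF and its generalised Langevin equation. This leaves open whether the same is true of an anharmonic environment, how large the error is, and how it grows with the size of the environment.

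Several lines of work bear on these questions. Egorov theorems control the classical limit in fixed dimension \cite{BR}. For thermal correlation functions, Kammonen \emph{et al.} \cite{KPSS} obtain errors of second order in the semiclassical parameter, but their comparison of Gibbs states needs the particle number to be small relative to the nuclear mass ratio. Harmonic baths are treated further in Refs.~\cite{HoelS,KP}. Estimates uniform in the particle number are known for exchangeable mean-field systems \cite{GMP,GP}. There is also a Weyl calculus in infinitely many variables under summability conditions \cite{AJN}, and a classical-field limit for the thermal dynamics of Bose gases \cite{NZZ}. Baths of independent anharmonic modes, each weakly coupled, become effectively harmonic as their number grows \cite{Makri,Damezin}. Finally, correspondence far beyond the Ehrenfest time has been proved for Lindblad equations \cite{HRR,GZ,Smith}, where the environment has already been eliminated. To our knowledge, none of these results bounds the influence functional of a general interacting environment uniformly in its size.

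Here we prove such a bound. With the bare potential it would be false, and the correct classical environment moves instead in the potential of mean force of the imaginary-time path centroid \cite{FH,GT,FK}. Newtonian motion in this potential is the centroid molecular dynamics of Cao and Voth \cite{CV}. The justifications of that method known to us are mean-field arguments \cite{JV,Hele} and short-time expansions \cite{BM}, so the bound appears to be new in that context as well. Its proof rests on the fact that the quantum Liouville operator and the Koopman operator are given by \emph{one formula}, applied to two different probability densities. The densities can be joined by a flow whose velocity has a small gradient in every dimension.

The paper is arranged as follows. Section~\ref{sec:IF} defines the two influence functionals and states the theorem. Section~\ref{sec:KvN} puts quantum and KvN dynamics in a common form. Section~\ref{sec:limit} proves the theorem and examines its sharpness, and Sec.~\ref{sec:EOM} turns it into effective equations of motion. We close with the limitations of the result. The supporting estimates are derived in the appendices.

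\section{Influence Functionals}\label{sec:IF}

\subsection{The Environment}

Let $q\in\R^d$ and $x\in\R^N$ be mass-weighted coordinates for the system and for an environment of distinguishable particles. At fixed $q$ the environment has Hamiltonian
\begin{equation}
\hat H(q)=\tfrac12|\hat k|^2+V(q,x),
\end{equation}
where $V$ includes the coupling. Primes denote derivatives with respect to all the coordinates on which a function depends. We make two assumptions.
\begin{itemize}
\item[(H0)] $V$ is smooth, each derivative of order two or more is bounded, and for $q$ in any compact set $V(q,x)\ge c_1|x|-c_2$ with $c_1>0$.
\item[(H1)] The operator norm of the Hessian obeys $\|V''\|\le\Omega^2$.
\end{itemize}
Assumption (H0) serves only to justify the manipulations below. Its constants may depend on $N$ and enter none of the final estimates.

We measure energy in units of $1/\beta$, time in units of $1/\Omega$ and length in units of $1/(\Omega\sqrt\beta)$. Then $\beta=\Omega=1$, and Planck's constant becomes
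\begin{equation}
\eps=\beta\hbar\Omega,\qquad\text{which we take in }(0,1].
\end{equation}
The symbol $|\cdot|$ is the Euclidean norm of a vector or the Frobenius norm of a matrix. For an array with three indices, $\|\cdot\|_*$ is the largest Frobenius norm obtainable by contracting any one index with a unit vector. When one index takes a single value, this is the Frobenius norm. Anharmonicity is measured by
\begin{equation}
M=\sup\|V'''\|_*,
\end{equation}
the Lipschitz constant of the Hessian in Frobenius norm, a quantity also used in sampling theory \cite{CGJ}.

Both $\Omega$ and $M$ are bounded independently of $N$ for finite-range lattices, for mean-field terms $N^{-1}\sum_{ij}h(x_i,x_j)$, for collective couplings $\sum_jh(q/\sqrt N,x_j)$ with $d$ fixed, and for dense networks $\sum_jh((Ax)_j)$ with $\|A\|\le1$. The same is true of sums of these. In each case the individual interactions need only have bounded second and third derivatives.

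\subsection{Quantum and Classical Influence Functionals}

Prepare the environment in the Gibbs state $\hat\rho_{q_*}\propto\ee^{-\hat H(q_*)}$. On $[0,T]$, let $q(t)$ be continuous and piecewise $C^1$, and let $\theta(t)\in\R^d$ be piecewise continuous. Write $\hat U_\pm$ for the propagators over $[0,T]$ of $\hat H(q(t)\pm\eps\theta(t)/2)$. The Feynman--Vernon functional is
\begin{equation}
\cF_\eps[q,\theta]=\Tr\big[\hat U_+\hat\rho_{q_*}\hat U_-^\dagger\big].
\end{equation}
We allow $q_*\neq q(0)$. This includes the usual partitioned initial condition whenever the coupling vanishes at $q_*$.

The CIF of a potential $W$ is the characteristic functional of the force on the system,
\begin{equation}\label{eq:CIF}
\cF^{W}_{\rm cl}[q,\theta]=\E\exp\Big(-i\int_0^T\theta(t)\cdot\partial_qW(q(t),X(t))\,\dd t\Big),
\qquad \ddot X=-\partial_xW(q(t),X).
\end{equation}
The initial data have density proportional to $\exp(-|\dot X|^2/2-W(q_*,X))$. This is the functional of Ref.~\cite{MB} with its delta functionals integrated out and $\theta_Q=-\theta$.

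\subsection{The Centroid Potential}

Let $\xi(\tau)$, $\tau\in\R/\mathbb Z$, be a standard $N$-dimensional Brownian bridge minus its time average. Its components are independent stationary Gaussian processes, with covariance $(\tau^2-\tau+1/6)/2$ at lag $\tau\in[0,1]$. The centroid potential \cite{FH,FK} is defined by
\begin{equation}\label{eq:Vc}
\ee^{-V_c(q,c)}=\E\,\ee^{-S},\qquad S=\int_0^1V(q,x(\tau))\,\dd\tau,\qquad x(\tau)=c+\eps\xi(\tau).
\end{equation}
It is a static average with positive weights and does not depend on the system paths. If $V$ is quadratic, $V_c$ differs from $V$ by a constant.

The size of a pair of paths will be measured by
\begin{equation}\label{eq:ell}
\ell=|q(0)-q_*|+\int_0^T\big(|\dot q|+|\theta|\big)\dd t+\sup_t|\theta| .
\end{equation}

\begin{theorem}
There is a universal constant $C$ such that, for all $N$ and $d$, all $V$ satisfying {\rm(H0)} and {\rm(H1)}, and all paths,
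\begin{equation}\label{eq:main}
\big|\cF_\eps[q,\theta]-\cF_{\rm cl}^{V_c}[q,\theta]\big|
\le C\ee^{CT}\,\ell^2\,\min\big\{\eps,\ (1+M)^2(1+\ell)^2\eps^2\big\}.
\end{equation}
If $V$ is affine in $q$, the term $\sup|\theta|$ may be omitted from $\ell$.
\end{theorem}

From now on $C$ denotes a universal constant that may change between lines, and $a\lesssim b$ means $a\le C\ee^{CT}b$.

It suffices to treat $q(0)=q_*$. Indeed, adding the ramp $(q_*-q(0))(1-nt)_+$ to $q(t)$ achieves this without increasing $\ell$. As $n\to\infty$ the quantum propagators converge strongly, by Duhamel's formula on Schwartz functions (Appendix~\ref{app:exist}). The classical trajectories converge by Gr\"onwall's inequality. Both functionals therefore converge to those of the original path.

\section{Koopman--von Neumann Dynamics and Its Quantum Twin}\label{sec:KvN}

\subsection{One Formula for Two Generators}

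Let $z=(X,u)\in\R^{2N}$ and $\nabla=\partial_z$. Given a positive probability density $\pi=\Psi^2\propto\ee^{-\Phi(q,z)}$ in $z$, define on $L^2(\dd z)$
\begin{equation}\label{eq:L}
D=\nabla+\tfrac12\nabla\Phi=\Psi\nabla\Psi^{-1},\qquad
\cL=D^\dagger\!\cdot JD,\qquad J=\begin{pmatrix}0&I\\ I&0\end{pmatrix}.
\end{equation}
Expanding the product shows that $\cL$ is $-2\partial_X\cdot\partial_u$ plus a real multiplication operator. It is the \emph{only} operator of that form which annihilates $\Psi$. This is an indefinite version of the ground state representation of Schr\"odinger operators \cite{AHS}.

For the quantum case, we regard operators as vectors with the Hilbert--Schmidt inner product \cite{HHW}. We write their kernels at the points
\begin{equation}
x_L=X+\eps u/4,\qquad x_R=X-\eps u/4,
\end{equation}
and absorb the constant Jacobian into the normalisation. Then
\begin{equation}
\eps^{-1}[\hat H(q),\,\cdot\,]=-2\partial_X\cdot\partial_u+\eps^{-1}\big(V(q,x_L)-V(q,x_R)\big).
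\end{equation}
This operator annihilates the kernel of $\hat\rho_q^{1/2}$, which is positive. It is therefore the operator (\ref{eq:L}), with $\Psi$ equal to that kernel.

For the classical case, take $\Phi=V_c(q,X)+|u|^2/2$. Then $\cL=-2\partial_X\cdot\partial_u+\frac12u\cdot\partial_xV_c$. The unitary transform $\psi\mapsto(4\pi)^{-N/2}\int\ee^{-ik\cdot u/2}\psi\,\dd u$ turns this into
\begin{equation}
-i\big(k\cdot\partial_X-\partial_xV_c\cdot\partial_k\big),
\end{equation}
which is the Koopman operator. The same transform turns $\Psi$ into the square root of the classical Gibbs density.

\subsection{The Closed Time Contour}

Extend the paths to $[0,2T]$ by $q(2T-t)=q(t)$ and $\theta(2T-t)=\theta(t)$. Put $\sigma=1$ on the first half of this interval and $\sigma=-1$ on the second. For a real function $G(t,z)$, let $\cU$ be the unitary propagator of
\begin{equation}
i\partial_t\psi=\cH\psi,\qquad \cH=\sigma\cL_{q(t)}+G .
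\end{equation}
We define an amplitude and two solutions of unit norm,
\begin{equation}
\cA[\Phi,G]=\langle\Psi_{q_*},\cU(2T,0)\Psi_{q_*}\rangle,\qquad
\psi_t=\cU(t,0)\Psi_{q_*},\qquad\varphi_t=\cU(t,2T)\Psi_{q_*}.
\end{equation}
For every choice of $\Phi$ and $G$ below, these solutions are Schwartz functions that depend differentiably on the parameters (Appendix~\ref{app:exist}).

In the classical case, choose $G=\frac12\theta\cdot\partial_qV_c(q,X)$. The first leg carries the wavefunction along Newtonian trajectories and the second retraces them. Each leg contributes the phase $\exp(-i\int_0^TG\,\dd t)$, so
\begin{equation}\label{eq:clamp}
\cA\big[V_c+\tfrac12|u|^2,\ \tfrac12\theta\cdot\partial_qV_c\big]=\cF^{V_c}_{\rm cl}.
\end{equation}

\subsection{Propagation of Regularity}

The operators $D$ measure smoothness relative to equilibrium. They obey the commutation rule that underlies the gradient estimates of Bakry and \'Emery \cite{BE}, and it works equally well for the unitary evolution here.

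\begin{lemma}\label{lem:reg}
Let $\chi$ be $\psi$ or $\varphi$. If $\|\Phi''\|\le C$ and $|\nabla G|\le C|\theta|$, then $\|D\chi_t\|\lesssim\ell$. If also $\|\Phi'''\|_*\le C(1+M)$ and $|\nabla^2G|\le C(1+M)|\theta|$, then $\|D^2\chi_t\|\lesssim(1+M)\ell(1+\ell)$. Here $\|D\chi\|^2=\sum_a\|D_a\chi\|^2$ and $\|D^2\chi\|^2=\sum_{ab}\|D_aD_b\chi\|^2$.
\end{lemma}

\begin{proof}
Subscripts on functions denote $z$-derivatives, and repeated indices are summed. The $D_a$ commute with one another, and $[D_a,D_b^\dagger]=\Phi_{ab}$. With $R=\frac12\dot q\cdot\partial_q\Phi-iG$, it follows that
\begin{align*}
(\partial_t+i\cH)D_a\chi&=-i\sigma\Phi_{ab}J_{bc}D_c\chi+R_a\chi,\\
(\partial_t+i\cH)D_eD_a\chi&=-i\sigma J_{bc}\big(\Phi_{eb}D_a+\Phi_{ab}D_e+\Phi_{eab}\big)D_c\chi+\big(R_eD_a+R_aD_e+R_{ea}\big)\chi .
\end{align*}
Put $j=|\dot q|+|\theta|$. The norms of the two right-hand sides are at most
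\[
C\|D\chi\|+Cj\qquad\text{and}\qquad C\|D^2\chi\|+C(1+M+j)\|D\chi\|+C(1+M)j .
\]
Both $D\chi$ and $D^2\chi$ vanish at one end of the contour, and $\int_0^{2T}j\,\dd t\le2\ell$. Unitarity and Gr\"onwall's inequality give the two claims in turn.
\end{proof}

\section{The CIF as a Dimension-Free Limit}\label{sec:limit}

\subsection{From Loops to Centroids}

We now join the two densities. At fixed $q$, give the loop $x(\tau)=c+\eps\xi(\tau)$ the probability law $\mathbb P_q$ proportional to $\ee^{-S}\dd c$ times the Gaussian law of $\xi$. By the Feynman--Kac formula \cite{Simon}, the pair $(x(0),x(\frac12))$ has density $\hat\rho_q^{1/2}(x_L,x_R)^2$. By Eq.~(\ref{eq:Vc}), the centroid $c$ has density proportional to $\ee^{-V_c}$.

Adjoin an independent standard Gaussian vector $\tilde u$. For $0\le s\le\pi/2$, set
\begin{equation}
\begin{gathered}
m=\tfrac12\big(\xi(0)+\xi(\tfrac12)\big),\qquad u_0=2\big(\xi(0)-\xi(\tfrac12)\big),\\
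z_s=\big(c+\eps m\cos s,\ \ u_0\cos s+\tilde u\sin s\big).
\end{gathered}
\end{equation}
The density $\pi_s$ of $z_s$ is the quantum density of Sec.~\ref{sec:KvN} at $s=0$, and the classical density at $s=\pi/2$. The velocity of $z_s$ is
\begin{equation}
r=\partial_sz_s=(-\eps m\sin s,\ Y),\qquad Y=-u_0\sin s+\tilde u\cos s .
\end{equation}

To compute $\pi_s$, note that under the Gaussian law $u_0$ is standard and each component of $m$ has variance $1/48$. Moreover $\xi(\tau)=a(\tau)u_0+\xi^\perp(\tau)$, where $a(\tau)=\frac14-\operatorname{dist}(\tau,\mathbb Z)$, the process $\xi^\perp$ is independent of $u_0$, and $\xi^\perp(0)=\xi^\perp(\frac12)=m$. We change variables from $(c,u_0,\tilde u)$ to $(X,u,Y)$, where $(X,u)=z_s$. This is a shift and a rotation, so it preserves the reference measure. The loop becomes
\begin{equation}\label{eq:loop}
x(\tau)=X+\eps a(\tau)u\cos s+\eps b(\tau),\qquad b(\tau)=\xi^\perp(\tau)-m\cos s-a(\tau)Y\sin s .
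\end{equation}
Hence $\pi_s\propto\ee^{-\Phi_s}$, with a normalisation independent of $s$, and conditional averages at fixed $z_s=z$ are explicit:
\begin{equation}\label{eq:Phi}
\Phi_s=\tfrac12|u|^2-\log\E_{Y,\xi^\perp}\ee^{-S},\qquad
\langle A\rangle=\frac{\E_{Y,\xi^\perp}[A\,\ee^{-S}]}{\E_{Y,\xi^\perp}[\ee^{-S}]}.
\end{equation}
We write $\kappa$ for joint cumulants with respect to $\langle\cdot\rangle$, and define
\begin{equation}
\Gamma=\tfrac14\theta\cdot\big[\partial_qV(q,x(0))+\partial_qV(q,x(\tfrac12))\big],\qquad
G_s=\langle\Gamma\rangle,\quad v=\langle r\rangle,\quad w=\kappa(r,\Gamma).
\end{equation}
At $s=0$ the conditioning fixes $\Gamma$. At $s=\pi/2$ the conditioned loop is stationary in $\tau$. Thus
\begin{equation}\label{eq:ends}
G_0=\tfrac14\theta\cdot\big[\partial_qV(q,x_L)+\partial_qV(q,x_R)\big],\qquad G_{\pi/2}=\tfrac12\theta\cdot\partial_qV_c .
\end{equation}

Neither $\mathbb P_q$ nor $\Gamma$ depends on $s$. Differentiating the $\mathbb P_q$-averages of $h(z_s)$ and $\Gamma h(z_s)$ for a test function $h$, and using $\langle\Gamma r\rangle=G_sv+w$, gives
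\begin{equation}\label{eq:cont}
\partial_s\pi_s+\nabla\cdot(\pi_sv)=0,\qquad \pi_s(\partial_s+v\cdot\nabla)G_s=-\nabla\cdot(\pi_sw).
\end{equation}
Transport along the mean velocity of a Gaussian interpolation is the idea behind the heat-flow maps of Kim and Milman \cite{KM}. The velocity may be large in high dimension, but only its derivatives will matter. Superscripts $X$ and $u$ denote the two halves of a vector in $\R^{2N}$. The following bounds are derived in Appendix~\ref{app:loop}.

\begin{lemma}\label{lem:loop}
Uniformly in $s$, the functions $\Phi_s$ and $G_s$ satisfy all the hypotheses of Lemma~\ref{lem:reg}. The function $\Phi_s$ is even in $u$, and $\partial_u^2\Phi_s\ge\frac12I$. The matrix $B=\partial_{(q,X)}v^u$ and the vector $w^u$ are odd in $u$, and
\begin{align}
\|B\|&\le C\eps, & |w^u|&\le C\eps|\theta|,\label{eq:b1}\\
\|(v^X)'\|+\|\partial_uv^u\|&\le C\eps^2, & |w^X|&\le C\eps^2|\theta|,\label{eq:b2}\\
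\|\partial_uB\|_*&\le C(1+M)\eps^2, & |\partial_uw^u|&\le C(1+M)\eps^2|\theta| .\label{eq:b3}
\end{align}
\end{lemma}

The only terms of first order in $\eps$ are odd in $u$. Such terms can be traded for their $u$-derivatives, as shown in Appendix~\ref{app:odd}.

\begin{lemma}\label{lem:odd}
Let $\Phi=\Phi_s$, and let $O(z)$ be a smooth real matrix function that is odd in $u$, with $\|\partial_uO\|_*\le\delta$. For vector-valued Schwartz functions $\chi_1,\chi_2$,
\begin{equation}\label{eq:odd1}
|\langle\chi_1,O\chi_2\rangle|\le2\delta\big(\|D\chi_1\|\|\chi_2\|+\|\chi_1\|\|D\chi_2\|\big).
\end{equation}
If $O$ is scalar, then also
\begin{equation}\label{eq:odd2}
\|O\chi\|\le4\delta\big(\|\chi\|+\|D\chi\|\big).
\end{equation}
\end{lemma}

\subsection{Differentiating the Amplitude}

Consider $\cA_s=\cA[\Phi_s,G_s]$, and introduce the derivative along the flow,
\begin{equation}
\cD=\partial_s+v\cdot\nabla+\tfrac12(\nabla\cdot v).
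\end{equation}
It is $\partial_s$ plus an antisymmetric operator, so it obeys the product rule on inner products. The first of Eqs.~(\ref{eq:cont}) says that $\cD\Psi=0$, and hence $\cD=\Psi(\partial_s+v\cdot\nabla)\Psi^{-1}$. It follows that $[\cD,D_a]=-(\partial_av_b)D_b$, while $[\cD,D_a^\dagger]=[\cD,D_a]^\dagger$. Together with the second of Eqs.~(\ref{eq:cont}), this yields
\begin{equation}
[\cD,\cL]=-D^\dagger\!\cdot\Theta D,\qquad
[\cD,G_s]=w\cdot D+D^\dagger\!\cdot w,\qquad
[\partial_t,\cD]=\tfrac12\big(\dot v\cdot D-D^\dagger\!\cdot\dot v\big).
\end{equation}
Here $\Theta=(\partial_zv)J+J(\partial_zv)^{\mathsf T}$, with $(\partial_zv)_{ba}=\partial_av_b$, and $\dot v=(\partial_qv)\dot q$.

Now $\cD\psi_0=0$ and $\partial_s\cA_s=\langle\varphi_{2T},\cD\psi_{2T}\rangle$. In between,
\[
\partial_t\langle\varphi,\cD\psi\rangle=\big\langle\varphi,\big([\partial_t,\cD]-i[\cD,\cH]\big)\psi\big\rangle .
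\]
We therefore have the exact identity
\begin{equation}\label{eq:key}
\partial_s\cA_s=\int_0^{2T}\!\dd t\,\Big\{i\sigma\langle D\varphi,\Theta D\psi\rangle
+\big\langle\varphi,(\tfrac12\dot v-iw)\cdot D\psi\big\rangle
-\big\langle D\varphi,(\tfrac12\dot v+iw)\psi\big\rangle\Big\}.
\end{equation}
No trace or divergence appears in it, which is why the dimension drops out.

By Eqs.~(\ref{eq:b1}) and (\ref{eq:b2}), $\|\Theta\|\le C\eps$ and $|\dot v|+|w|\le C\eps j$, where again $j=|\dot q|+|\theta|$. Lemma~\ref{lem:reg} then gives $|\partial_s\cA_s|\lesssim\eps\ell^2$.

For the second-order bound, the blocks covered by Eq.~(\ref{eq:b2}) contribute $\lesssim\eps^2\ell^2$ in the same way. What remains is the $uu$ block $\partial_Xv^u+(\partial_Xv^u)^{\mathsf T}$ of $\Theta$, together with $\dot v^u$ and $w^u$. All three are odd in $u$. By Eqs.~(\ref{eq:b3}) and (\ref{eq:odd1}), their contribution to the integrand is at most
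\[
C(1+M)\eps^2\Big[\|D^2\varphi\|\|D\psi\|+\|D\varphi\|\|D^2\psi\|
+j\big(\|D\varphi\|\|D\psi\|+\|D^2\varphi\|+\|D^2\psi\|\big)\Big].
\]
We apply Lemma~\ref{lem:reg} and integrate over $t$ and $s$. Equations (\ref{eq:clamp}) and (\ref{eq:ends}) identify the endpoint $s=\pi/2$, so
\begin{equation}\label{eq:step1}
\big|\cA[\Phi_0,G_0]-\cF^{V_c}_{\rm cl}\big|\lesssim\ell^2\min\big\{\eps,\ (1+M)^2(1+\ell)\eps^2\big\}.
\end{equation}

\subsection{Recovering the Feynman--Vernon Functional}

The amplitude $\cA[\Phi_0,G_0]$ is fully quantum, but it orders the force operators differently from $\cF_\eps$. To compare the two, define for $0\le\lambda\le1$
\begin{equation}
g_\pm(x)=\pm\frac{V(q\pm\eps\theta/2,x)-V(q,x)}{\eps},\qquad
P_\lambda=\lambda g_\sigma(x_L)+(1-\lambda)g_{-\sigma}(x_R).
\end{equation}
Since $|\nabla P_\lambda|\le C|\theta|$, the first part of Lemma~\ref{lem:reg} applies with $G=P_\lambda$.

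Let $\hat U_0$ be the propagator of $\hat H(q(t))$. For $\lambda=1$, the two legs of the contour act on an operator $\hat K$ as $\hat K\mapsto\hat U_+\hat K\hat U_0^\dagger$ and $\hat K\mapsto\hat U_-^\dagger\hat K\hat U_0$. For $\lambda=0$, they act as $\hat K\mapsto\hat U_0\hat K\hat U_-^\dagger$ and $\hat K\mapsto\hat U_0^\dagger\hat K\hat U_+$. The net effect is to multiply $\hat\rho_{q_*}^{1/2}$ by $\hat U_-^\dagger\hat U_+$, on the left in one case and on the right in the other. Therefore
\begin{equation}\label{eq:both}
\cA[\Phi_0,P_0]=\cA[\Phi_0,P_1]=\cF_\eps .
\end{equation}

Put $h_1=\theta\cdot\partial_qV$ and $h_2=\theta\cdot(\partial_q^2V)\theta$. Taylor's theorem gives
\begin{equation}\label{eq:taylor}
\big|g_\pm-\tfrac12h_1\big|\le\tfrac18\eps|\theta|^2,\qquad
\big|g_\pm-\tfrac12h_1\mp\tfrac18\eps h_2\big|\le M\eps^2|\theta|^3 .
\end{equation}
Thus $\Delta=\partial_\lambda P_\lambda$ lies within $\eps|\theta|^2/4$ of $\frac12[h_1(x_L)-h_1(x_R)]$. The latter function is odd in $u$, with $u$-gradient at most $\eps|\theta|/4$. By Eq.~(\ref{eq:odd2}) and $|\theta|\le\ell$, we have $\|\Delta\psi_t\|+\|\Delta\varphi_t\|\lesssim\eps|\theta(t)|(1+\ell)$. Two applications of Duhamel's formula give
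\[
\big|\partial_\lambda^2\cA[\Phi_0,P_\lambda]\big|
=2\Big|\iint_{t_1>t_2}\big\langle\Delta\varphi_{t_1},\cU(t_1,t_2)\Delta\psi_{t_2}\big\rangle\dd t_1\dd t_2\Big|
\lesssim\eps^2\ell^2(1+\ell)^2 .
\]
The values at $\lambda=0$ and $\lambda=1$ agree by Eq.~(\ref{eq:both}), so the second derivative alone controls the midpoint:
\begin{equation}\label{eq:step2}
\big|\cF_\eps-\cA[\Phi_0,P_{1/2}]\big|\lesssim\eps^2\ell^2(1+\ell)^2 .
\end{equation}

It remains to replace $P_{1/2}$ by $G_0$. By Eq.~(\ref{eq:taylor}) their difference is at most $\eps|\theta|^2/8$. It also lies within $M\eps^2|\theta|^3$ of $\sigma\eps[h_2(x_L)-h_2(x_R)]/16$, which is odd in $u$ with $u$-gradient at most $M\eps^2|\theta|^2$. Duhamel's formula and Eq.~(\ref{eq:odd2}) give
\begin{equation}\label{eq:step3}
\big|\cA[\Phi_0,P_{1/2}]-\cA[\Phi_0,G_0]\big|\lesssim\ell^2\min\big\{\eps,\ M(1+\ell)\eps^2\big\}.
\end{equation}

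Adding Eqs.~(\ref{eq:step1}), (\ref{eq:step2}) and (\ref{eq:step3}) proves the second-order bound in Eq.~(\ref{eq:main}). It also proves the first-order bound when $\eps\ell^2\le1$, because then $\eps^2\ell^2(1+\ell)^2\le4\eps\ell^2$. When $\eps\ell^2>1$ that bound is trivial, since both functionals have modulus at most one. Finally, $\sup|\theta|$ was used only for the terms of Eq.~(\ref{eq:taylor}) that are nonlinear in $\theta$, and these vanish if $V$ is affine in $q$. This completes the proof of the theorem. \qed

\subsection{Failure of the Bare Limit}

One might hope to use $V$ in place of $V_c$, as is possible for harmonic baths. Consider, however, $d=1$ and
\begin{equation}
V=\tfrac14|x|^2+\tfrac14\sin(q/\sqrt N)\sum_{j=1}^N\big(\cos x_j-\ee^{-1}\big).
\end{equation}
The diagonal blocks of $V''$ have norm at most $3/4$ and the off-diagonal block has norm at most $1/4$, so (H1) holds. Also $M\le C$. Take $T=1$, $q\equiv q_*=0$ and $\theta\equiv1$.

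At $q=0$ the $x_j$ are independent Gaussians. Their variance is $2$ classically and $2k_\eps$ quantum mechanically, where
\begin{equation}
k_\eps=\frac{\eps}{\sqrt8}\coth\frac{\eps}{\sqrt8}=1+\frac{\eps^2}{24}+O(\eps^4).
\end{equation}
The bare quantity $\partial_qV(0,X(t))$ has mean zero. The quantity $\partial_qV_c(0,c)$ is the conditional mean of $\partial_qV(0,x(0))$ given the centroid, so its mean is $\mu=\frac14\sqrt N(\ee^{-k_\eps}-\ee^{-1})$. Both are stationary under their dynamics and have variance at most $1/16$. Their integrals over $[0,1]$ obey the same variance bound, and so
\[
|\cF_{\rm cl}^V-1|\le\tfrac1{32},\qquad|\cF_{\rm cl}^{V_c}-\ee^{-i\mu}|\le\tfrac1{32}.
\]
Let $N$ be the integer nearest to $(96\pi\ee)^2\eps^{-4}$, so that $\mu\to-\pi$ as $\eps\to0$. The theorem then implies
\begin{equation}
\liminf_{\eps\to0}\big|\cF_\eps-\cF_{\rm cl}^V\big|\ge\tfrac{31}{16}.
\end{equation}
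The small corrections have added up to a finite force, which the bare CIF misses.

\subsection{Optimality of the Quadratic Rate}

Nor can a different classical environment improve on $\eps^2$. Take the single oscillator $V=(x-q)^2/4$, for which $M=0$. Let $W$ be any potential satisfying (H0), with any number of coordinates and any dependence on $\eps$. Suppose that $|\cF_\eps-\cF^W_{\rm cl}|\le\delta\ell^2$ for all paths with $T=1$ and $\ell\le1$.

Choose $q\equiv0$, $q_*=\alpha_1$ and $\theta=\alpha_2h(t)$. With $K_0(t)=\frac12\cos(t/\sqrt2)$, the Gaussian quantum functional is
\[
\log\cF_\eps=i\alpha_1\alpha_2\int hK_0\,\dd t-\tfrac12\alpha_2^2k_\eps\iint h(t_1)h(t_2)K_0(t_1-t_2)\,\dd t_1\dd t_2 .
\]
Comparing first derivatives at $\alpha=0$ shows that $\partial_qW(0,X(t))$ has mean zero in the equilibrium state at $q=0$. Let $K$ be its stationary covariance. Differentiating Eq.~(\ref{eq:CIF}) at $\alpha=0$ gives
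\[
\partial_{\alpha_1}\partial_{\alpha_2}\cF^W_{\rm cl}=i\int hK\,\dd t,\qquad
\partial^2_{\alpha_2}\cF^W_{\rm cl}=-\iint h(t_1)h(t_2)K(t_1-t_2)\,\dd t_1\dd t_2 .
\]
Use $h=2(1-t)$ in the first formula and $h=1$ in the second. Both integrals then equal $I[K]=\int_0^12(1-t)K\,\dd t$. This number must lie within $C\delta$ of both $I[K_0]$ and $k_\eps I[K_0]$. Since $I[K_0]>0$, it follows that $\delta\ge\eps^2/C$. The obstruction is the difference between the classical and quantum fluctuation--dissipation relations.

\section{Effective Equations of Motion}\label{sec:EOM}

\subsection{General Environments}

So far the system has followed prescribed paths. Now let it be a quantum object with position $Q$, so that the full set of coordinates is $\mathbf x=(Q,x)$. Let the total potential be $V_{\rm tot}(\mathbf x)-f\cdot Q$, with $f$ an external force. We assume that $V_{\rm tot}$ has bounded derivatives of order two and more, and that it grows faster than linearly. We choose $\Omega$ so that $\|V_{\rm tot}''\|\le\frac12$ in our units.

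Start from the joint Gibbs state at force $f_*$ and apply a protocol $f(t)$. The Keldysh-ordered correlation functions of $\hat Q(t)$ are generated by
\begin{equation}
Z_\eps[f,\theta]=\Tr\big[\hat U_{f+\eps\theta/2}\,\hat\rho_{f_*}\hat U^\dagger_{f-\eps\theta/2}\big].
\end{equation}
This is itself an influence functional. The whole composite is the environment, the paths are $(q,2\theta)$ with $q=2f$, and the potential $V_{\rm tot}-\frac12q\cdot Q$ satisfies (H1) and is affine in $q$. Terms linear in $\mathbf x$ pass unchanged through Eq.~(\ref{eq:Vc}). Writing $V_c$ for the centroid potential of $V_{\rm tot}$, the theorem gives
\begin{equation}\label{eq:Z}
\Big|Z_\eps[f,\theta]-\E\,\ee^{i\int_0^T\theta\cdot Q\,\dd t}\Big|\lesssim\ell^2\min\big\{\eps,\ (1+M)^2(1+\ell)^2\eps^2\big\},
\end{equation}
where now $\ell=|f(0)-f_*|+\int_0^T(|\dot f|+|\theta|)\dd t$, and $Q$ solves
\begin{equation}\label{eq:EOM}
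\ddot Q(t)=f(t)-\partial_QV_c\big(Q(t),X_t[Q]\big).
\end{equation}
Here $X_t[Q]$ is the solution of $\ddot X=-\partial_xV_c(Q,X)$, and the initial data are drawn from the classical Gibbs law of $V_c-f_*\cdot Q$. Equation~(\ref{eq:EOM}) is a causal stochastic equation with real trajectories and positive weights. Its noise need not be Gaussian, and its friction need not be linear.

\subsection{Centroid Molecular Dynamics}

The constants do not depend on $d$, so $Q$ may comprise all of $\mathbf x$. For unit vectors $e_1,e_2$, put $A_i=e_i\cdot\mathbf x$. Take $f_*=\alpha_1e_1$, $f\equiv0$ and $\theta=\alpha_2e_2h(t)$, where $h\ge0$ and $\int h\,\dd t=1$. Then $\ell=|\alpha_1|+|\alpha_2|$.

Both functionals in Eq.~(\ref{eq:Z}) are smooth in $\alpha$, and the bound vanishes quadratically at $\alpha=0$. It therefore controls the difference of their mixed second derivatives there. These derivatives are $i\int hK_\eps\,\dd t$ and $i\int hK_c\,\dd t$, where
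\[
K_\eps(t)=\int_0^1\Tr\big[\hat\rho^{1-\tau}\hat A_1\hat\rho^{\tau}\hat A_2(t)\big]\dd\tau-\Tr[\hat\rho\hat A_1]\Tr[\hat\rho\hat A_2]
\]
is the Kubo correlation function, and $K_c(t)$ is the equilibrium covariance of $A_1(0)$ and $A_2(t)$ under Newtonian motion in $V_c$. Both are continuous in $t$. Letting $h$ concentrate at one time gives
\begin{equation}
|K_\eps(t)-K_c(t)|\le C\ee^{Ct}\min\big\{\eps,\ (1+M)^2\eps^2\big\},\qquad t\ge0 .
\end{equation}
Centroid molecular dynamics thus has an error bound that is independent of the number of atoms, for local and collective coordinates alike.

\subsection{The Generalised Langevin Equation}

Finally, we return to the Caldeira--Leggett model treated in Ref.~\cite{MB}, here with its counterterm,
\begin{equation}
V_{\rm tot}=V_Q(Q)+\tfrac12\sum_n\omega_n^2\big(x_n-c_nQ/\omega_n^2\big)^2,\qquad Q\in\R .
\end{equation}
Choose $\Omega$ so that $\sup|V_Q''|+\max_n\omega_n^2+\sum_nc_n^2/\omega_n^2\le\frac12$. Then $\|V''_{\rm tot}\|\le\frac12$ and $M=\sup|V_Q'''|$.

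Because $\int\xi\,\dd\tau=0$, the quadratic term in $S$ splits into a centroid part and a fluctuation part. Up to a constant, $V_c$ is therefore $V_{\rm tot}$ with $V_Q$ replaced by
\[
\tilde V_Q(Q)=-\log\tilde\E\exp\Big(-\int_0^1V_Q(Q+\eps\xi_Q)\,\dd\tau\Big).
\]
Here $\tilde\E$ is a centred Gaussian average whose covariance is no larger than that of the free loop.

The integral differs from $V_Q(Q)$ by at most $\frac14\eps^2\int\xi_Q^2\,\dd\tau$. The covariance has trace at most $1/12$, so $|\tilde V_Q-V_Q|\le C\eps^2$. Next, $\tilde V_Q'$ is the mean of $V_Q'(Q+\eps\xi_Q(0))$ at fixed centroid. Under this conditioning $\xi_Q(0)$ has mean zero by stationarity, and bounded variance by Eq.~(\ref{eq:poinc}) below. Hence $|\tilde V_Q'-V_Q'|\le CM\eps^2$.

Restoring $V_Q$ therefore changes the initial law by at most $C\eps^2$ in total variation. By Gr\"onwall's inequality, it changes each trajectory by $\lesssim M\eps^2$. Eliminating the oscillators in the standard way \cite{Zwanzig} gives
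\begin{equation}
\ddot Q=f-V_Q'(Q)-\int_0^t\gamma(t-t_1)\dot Q(t_1)\,\dd t_1+\eta(t),\qquad
\gamma(t)=\sum_n\frac{c_n^2}{\omega_n^2}\cos\omega_nt .
\end{equation}
The noise $\eta$ is centred and Gaussian with covariance $\gamma$. It is independent of the initial data of $Q$, which follow the Gibbs law of $V_Q-f_*Q$. For the solution of this equation,
\begin{equation}
\Big|Z_\eps[f,\theta]-\E\,\ee^{i\int_0^T\theta Q\,\dd t}\Big|\le C\ee^{CT}(1+M)^2(1+\ell)^4\eps^2 .
\end{equation}
For these preparations, the formal Langevin limit of Ref.~\cite{MB} is thus a special case of the theorem, with an error that is uniform in the number of oscillators.

\section{Outlook}

We have shown that the rule of thumb $\beta\hbar\Omega\ll1$ survives the passage to arbitrarily large nonlinear environments, provided the classical environment is given the centroid potential. The quantum effects that can accumulate with $N$ are all absorbed by that one static function. What remains is a dynamical correction, bounded independently of the number of degrees of freedom.

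The result has definite limits. The factor $\ee^{CT}$ confines it to times of order $\Omega^{-1}\log(1/\eps)$. The long-time theorems for Lindblad equations \cite{HRR,GZ,Smith} draw on diffusion, whereas we assume nothing about dissipation. Assumption (H1) excludes singular forces and baths without a frequency cutoff, and exchange statistics are not included. The comparison of influence functionals holds path by path. For a dynamical system we have deduced a bound on the generating functional from driven thermal states, but no trace-norm bound for arbitrary initial states. We also do not know whether the first-order rate can be improved without reference to $M$.

The common form (\ref{eq:L}) may be useful elsewhere. It makes the real-time generator a function of a positive equilibrium density, and Eq.~(\ref{eq:key}) converts any sufficiently regular deformation of that density into a bound on the dynamics. A natural next step is to deform only some of the coordinates, in search of controlled hybrid equations in which the environment is classical while the system stays deeply quantum.

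\appendix

\section{Conditional Loop Averages}\label{app:loop}

\subsection{Cumulant Bounds}

Expand $(Y,\xi^\perp)$ as a series with scalar coefficients in independent standard Gaussian vectors $\zeta_n\in\R^N$. Then $b(\tau)=\sum_nb_n(\tau)\zeta_n$, where by Eq.~(\ref{eq:loop})
\[
\sum_nb_n(\tau)^2\le\big(12^{-1/2}+48^{-1/2}\big)^2+\tfrac1{16}=\tfrac14 .
\]
We work with a finite truncation of this series. All the quantities estimated below are built from Gaussian integrals of continuous, polynomially bounded functionals against the bounded weight $\ee^{-S}$. The series converges uniformly in $\tau$, almost surely and in every moment, so the estimates pass to the limit.

The linear map $\zeta\mapsto\eps b(\tau)$ has norm at most $\eps/2$. By (H1), the Hessian of $|\zeta|^2/2+S$ in $\zeta$ is therefore at least $1-\eps^2/4\ge3/4$. The Brascamp--Lieb inequality \cite{BL} states that $\Var A\le\langle\partial A\cdot(\partial^2U)^{-1}\partial A\rangle$ for a density $\ee^{-U}$ with $\partial^2U>0$. It gives
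\begin{equation}\label{eq:poinc}
\Var A\le2\big\langle|\partial_\zeta A|^2\big\rangle .
\end{equation}

Let $A_1,A_2,A_3$ be vector functions of $\zeta$ with Lipschitz constants $L_1,L_2,L_3$. Let $A_0$ be a matrix function with $\|\partial_\zeta A_0\|_*\le L_0$. We claim that
\begin{equation}\label{eq:cum}
\|\kappa(A_1,A_2)\|\le2L_1L_2,\qquad
\|\kappa(A_0,A_1)\|_*\le2L_0L_1,\qquad
\|\kappa(A_1,A_2,A_3)\|_*\le6L_1L_2L_3 .
\end{equation}
To see this, centre all the functions. Let $e$ be a unit vector and $E$ a matrix with $|E|=1$. The first bound follows from Cauchy--Schwarz and Eq.~(\ref{eq:poinc}).

For the second bound, a contraction on the index of $A_1$ is handled in the same way, since $\sum_{ij}E_{ij}(A_0)_{ij}$ is $L_0$-Lipschitz. For a contraction on either index of $A_0$,
\[
\sum_j\big|\kappa((A_0e)_j,A_1)\big|^2\le2L_1^2\sum_j\Var(A_0e)_j\le4L_0^2L_1^2 ,
\]
and likewise for $A_0^{\mathsf T}$. For the third bound, Eq.~(\ref{eq:poinc}) gives
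\[
\Var(A_2\cdot EA_3)\le4L_2^2\langle|EA_3|^2\rangle+4L_3^2\langle|E^{\mathsf T}A_2|^2\rangle\le16L_2^2L_3^2 ,
\]
and we apply Cauchy--Schwarz against $e\cdot A_1$. The other two contractions follow by symmetry.

\subsection{Proof of Lemma~\ref{lem:loop}}

Shift the loop by half a period and send $\tilde u\to-\tilde u$. This preserves the probability law and the variables $X$, $m$ and $\Gamma$, while reversing $u$ and $Y$. Hence $\Phi_s$ is even in $u$, and $v^u$, $B$ and $w^u$ are odd.

Let subscripts denote derivatives in $(q,X,u)$, at fixed $\theta$ and $\zeta$. Differentiating Eq.~(\ref{eq:Phi}) gives $\partial_i(\Phi_s-|u|^2/2)=\langle S_i\rangle$ and
\begin{align}
\partial_i\langle A\rangle&=\langle A_i\rangle-\kappa(A,S_i),\label{eq:d1}\\
\partial_i\partial_j\langle A\rangle&=\langle A_{ij}\rangle-\kappa(A_i,S_j)-\kappa(A_j,S_i)-\kappa(A,S_{ij})+\kappa(A,S_i,S_j).\label{eq:d2}
\end{align}

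The argument $(q,x(\tau))$ of $V$ is linear in $(q,X,u,\zeta)$. Its derivative has norm at most $2$ in $(q,X,u)$, at most $\eps/4$ in $u$ alone, and at most $\eps/2$ in $\zeta$. Applying a linear map to one index of an array multiplies $\|\cdot\|_*$ by at most the norm of the map. The chain rule therefore gives
\begin{gather*}
\|S''\|\le4,\quad\|\partial_u^2S\|\le\tfrac1{16}\eps^2,\quad\|S'''\|_*\le CM,\quad|\Gamma'|\le C|\theta|,\quad|\Gamma''|\le CM|\theta|,\\
\|\partial_\zeta S'\|\le\eps,\quad\|\partial_\zeta\partial_uS\|\le\tfrac18\eps^2,\quad
\|\partial_\zeta S''\|_*\le CM\eps,\quad\|\partial_\zeta\partial_uS'\|_*\le CM\eps^2,\\
|\partial_\zeta\Gamma|\le\eps|\theta|,\quad|\partial_\zeta\Gamma'|\le CM\eps|\theta|,\quad|\partial_\zeta\partial_u\Gamma|\le CM\eps^2|\theta|,\quad
\|\partial_\zeta r^X\|\le\eps,\quad\|\partial_\zeta Y\|\le1 .
\end{gather*}
Insert these bounds and Eq.~(\ref{eq:cum}) into Eqs.~(\ref{eq:d1}) and (\ref{eq:d2}), first with $A=S'$ and then with $A=\Gamma$. This gives the four hypotheses of Lemma~\ref{lem:reg}. It also gives
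\[
\partial_u^2\Phi_s=I+\langle\partial_u^2S\rangle-\kappa(\partial_uS,\partial_uS)\ge\big(1-\tfrac1{16}-\tfrac1{32}\big)I .
\]
Since $r$ depends only on $\zeta$, we have $v'=-\kappa(r,S')$. Together with $w=\kappa(r,\Gamma)$ and the first of Eqs.~(\ref{eq:cum}), this proves Eqs.~(\ref{eq:b1}) and (\ref{eq:b2}). Finally,
\[
\partial_u(v^u)'=-\kappa(Y,\partial_uS')+\kappa(Y,S',\partial_uS),\qquad
\partial_uw^u=\kappa(Y,\partial_u\Gamma)-\kappa(Y,\Gamma,\partial_uS).
\]
By the last two of Eqs.~(\ref{eq:cum}), these are bounded by $C(M\eps^2+\eps^3)$ and $C(M\eps^2+\eps^3)|\theta|$ in the required norms. This is Eq.~(\ref{eq:b3}). \qed

\section{Odd Functions}\label{app:odd}

We prove Lemma~\ref{lem:odd} using the semigroup form of the Helffer--Sj\"ostrand covariance representation \cite{HS}. By density we may take the wavefunctions to have compact support. Write each as $\chi=\Psi f$, so that $\|\chi\|$ and $\|D\chi\|$ are the norms of $f$ and $\nabla f$ in $L^2(\pi_s)$.

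Fix $X$ and let $\nu$ be the conditional law of $u$. It is even, so $\int O\,\dd\nu=0$. Let $\mathsf P_t$ be the semigroup of the diffusion with generator $\partial_u\cdot\partial_u-\partial_u\Phi\cdot\partial_u$, which is reversible for $\nu$. Since $\partial_u^2\Phi\ge\frac12I$, the Jacobian of its stochastic flow has norm at most $\ee^{-t/2}$. Hence $\|\partial_u\mathsf P_tO\|_*\le\delta\ee^{-t/2}$ and $\mathsf P_tO\to0$. The array $\Xi=\int_0^\infty\partial_u\mathsf P_tO\,\dd t$ therefore satisfies $\|\Xi\|_*\le2\delta$. Integrating $\partial_t\int h\,\mathsf P_tO_{ij}\,\dd\nu$ over $t$ gives, for any test function $h$,
\begin{equation}\label{eq:HS}
\int O_{ij}h\,\dd\nu=\sum_k\int\Xi_{kij}\,\partial_{u_k}h\,\dd\nu .
\end{equation}
Take $h=\bar f_{1,i}f_{2,j}$, sum over $i$ and $j$, and integrate over $X$. The product rule and Cauchy--Schwarz give Eq.~(\ref{eq:odd1}).

For scalar $O$, take instead $h=O|f|^2$. This gives
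\[
\|O\chi\|^2\le2\delta^2\|\chi\|^2+4\delta\|O\chi\|\|D\chi\|,
\]
which implies Eq.~(\ref{eq:odd2}). \qed

\section{Existence of the Propagators}\label{app:exist}

In this appendix alone, bounds may depend on $N$, $V$, $\eps$ and the paths.

Iterating Eq.~(\ref{eq:d1}) expresses higher derivatives as means of bounded functions and cumulants, of order two or more, of Lipschitz functions of $\zeta$. The Poincar\'e inequality (\ref{eq:poinc}) bounds all centred moments of a Lipschitz function. By (H0), the derivatives of $\Phi_s$ of order two or more are therefore bounded. So are the derivatives of $v$ and $G_s$ of order one or more, as well as $w$ and all its derivatives. Equations~(\ref{eq:cont}) then show that $\partial_s\Phi_s$, $\partial_sG_s$ and their derivatives grow at most polynomially. Moreover $S\ge c_1|X-\eps m\cos s|-c_2$, so $\Phi_s\ge|u|^2/2+c_1|X|-c_3$. Thus $\Psi$ is a Schwartz function, differentiable in $s$ and smooth in $q$.

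Every generator we have used is a symmetric second-order operator with constant coefficients plus a real potential $U(t,z)$. The time dependence is piecewise continuous, and $|\partial^\alpha U|\le c_\alpha(1+|z|)$ for $|\alpha|\ge1$. Cut the potential off smoothly at $|z|\sim n$ to obtain $U_n$, which obeys the same bounds uniformly in $n$. The Dyson series for $U_n$ converges in each of the norms
\[
\|\chi\|_k=\sum_{|\alpha|+|\gamma|\le k}\|z^\alpha\partial^\gamma\chi\| .
\]
For $|\alpha|+|\gamma|\le k$, the commutator of $z^\alpha\partial^\gamma$ with the generator is bounded from $\|\cdot\|_k$ to $L^2$, uniformly in $n$. Gr\"onwall's inequality therefore bounds all these norms of the solution uniformly in $n$.

Since $\|(U-U_n)\chi\|\le c\,n^{-1}\|\chi\|_3$, Duhamel's formula shows that the solutions converge in $L^2$. By interpolation they converge in every $\|\cdot\|_k$. The limit defines a unitary propagator that preserves Schwartz space, and it is unique by conservation of the norm. The parameter derivatives of $U$ are polynomially bounded together with their $z$-derivatives, so Duhamel's formula also gives the differentiability in $s$, $\lambda$ and $\alpha_{1,2}$ used above.

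\end{document}
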